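\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{itemsep=3pt,topsep=3pt}
\setenumerate[1]{label=\upshape(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Uniformly branching trees, one cut at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk and Meyer showed that the quasisymmetric images of the continuum
self-similar tree are precisely the trivalent quasiconformal trees that
are uniformly branching. We give a short proof of this theorem. It rests
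on a rule for cutting a piece of a tree at a single branch point.
Iterating the rule codes every tree in the class by ternary sequences,
and matching points with the same code gives the quasisymmetry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

\noindent
A recurring problem in the geometry of fractals is to recognize a model
space, up to a homeomorphism of controlled distortion, from a few
intrinsic properties. The usual class of maps is the following. A
homeomorphism $F$ between metric spaces is an
$\eta$-\emph{quasisymmetry}, where $\eta$ is a homeomorphism of
$[0,\infty)$, if
\[
 |x-y|\le t|x-z| \quad\Longrightarrow\quad
 |F(x)-F(y)|\le \eta(t)|F(x)-F(z)|
\]
for all points $x,y,z$ and all $t>0$. Inverses and compositions of
quasisymmetries are quasisymmetries (see \cite[Chapter~10]{He}), and
spaces related by such a map are \emph{quasisymmetrically equivalent}.

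The recognition problem was solved by Tukia and V\"ais\"al\"a \cite{TV}
for the interval and the circle, and by David and Semmes \cite{DS} for
the Cantor set. Bonk and Meyer \cite{BM} solved it for the
\emph{continuum self-similar tree} (CSST). This is the unique non-empty
compact set $\cT\subset\C$ with
$\cT=g_1(\cT)\cup g_2(\cT)\cup g_3(\cT)$, where
\[
 g_1(z)=\tfrac12 z-\tfrac12,\qquad
 g_2(z)=\tfrac12\bar z+\tfrac12,\qquad
 g_3(z)=\tfrac i2\bar z+\tfrac i2 .
\]
Our aim is a simpler proof of their theorem. We begin with the terms
that appear in it.

A \emph{tree} is a compact, connected, locally connected metric space
$T$ with more than one point, in which any two points $x,y$ are the
endpoints of exactly one arc $[x,y]$ (degenerate if $x=y$). The
\emph{branches} of $p\in T$ are the closures of the components of
$T\setminus\{p\}$, and $p$ is a \emph{branch point} if it has at least
three of them. The tree is \emph{trivalent} if no point has more than
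three. In that case the \emph{height} $H(p)=H_T(p)$ of a branch point is
the smallest of the diameters of its three branches.

\begin{definition}
A tree $T$ is \emph{quasiconformal} if it has the following two
properties. It is \emph{doubling}: for some $D\in\N$, each ball is
covered by at most $D$ balls of half the radius. It is of \emph{bounded
turning}: for some $K\ge1$,
\begin{equation}\label{eq:bt}
 \diam[x,y]\le K|x-y|\quad\text{for all }x,y\in T.
\end{equation}
\end{definition}

\begin{definition}
A trivalent tree $T$ is \emph{uniformly branching} if, for some $K\ge1$,
any two distinct branch points $p,q$ satisfy
\begin{equation}\label{eq:sep}
 \min\{H(p),H(q)\}\le K|p-q|,
\end{equation}
and for any two distinct points $x,y\in T$ there is a branch point
$p\in[x,y]$ with
\begin{equation}\label{eq:dense}
 |x-y|\le K H(p).
\end{equation}
\end{definition}

These two conditions are called uniform relative \emph{separation} and
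uniform relative \emph{density} of branch points. We always use one
constant $K$ for \eqref{eq:bt}--\eqref{eq:dense}.

\begin{theorem}[{Bonk and Meyer \cite[Theorem~1.4]{BM}}]\label{thm:main}
The metric spaces quasisymmetrically equivalent to $\cT$ are exactly the
uniformly branching trivalent quasiconformal trees.
\end{theorem}

It is not hard to see that $\cT$ belongs to this class and that
quasisymmetries preserve the class. The substance of the theorem is
therefore the following statement, which we prove directly.

\begin{theorem}\label{thm:two}
Let $T$ and $T'$ be uniformly branching trivalent quasiconformal trees,
both with constants $K$ and $D$. Then there is an $\eta$-quasisymmetry of
$T$ onto $T'$ with $\eta(t)=C\max\{t^{1/N},t^N\}$, where $C,N\ge1$ depend
only on $K$ and $D$.
\end{theorem}

The proof in \cite{BM} cuts $T$ at all branch points of height at least
$\delta^n$, for $n=1,2,\dots$. The resulting pattern depends on $T$, and
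the main work is to reproduce it inside $\cT$ with geometric control.
This is done by two nested inductions that produce auxiliary
homeomorphisms, starting from a topological characterization of $\cT$
with prescribed images of leaves. Chrontsios-Garitsis, Ioannidis, and
Vellis \cite{CIV} extended the theorem to higher valence by the same
techniques. We know of no other proof.

Our starting point is the way Bonk and Tran \cite[Section~5]{BT} prove
the \emph{topological} characterization of $\cT$. They cut the tree into
three pieces at a suitable branch point of greatest height, and repeat
this in each piece. The pattern is then the same for all trees, so there
is nothing to reproduce. But their rule does not make the pieces on
different sides of a cut shrink at the same rate, as one needs for a
quasisymmetry.

We obtain this by changing the rule. Heights are rounded to powers of a
small number $\delta$, each piece has a distinguished boundary point, its
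\emph{root}, and among the branch points of greatest rounded height in
the piece we cut at the one that comes \emph{first} as seen from the
root. The new piece at the root is then smaller by exactly one power of
$\delta$. Roots are assigned so that every cut point, after at most two
steps, is the root of all pieces adjacent to it. Hence adjacent pieces
have comparable size, and the homeomorphism given by the common pattern
is already a quasisymmetry. No auxiliary homeomorphisms are needed, and
neither is the topological characterization of $\cT$.

This rule (Lemma~\ref{lem:cut}) is the new ingredient. Several other
ideas come from \cite{BM}: the sets $V_n$ below, Lemma~\ref{lem:center},
the aim of a fixed rate of shrinking at old cut points, and the use of
the last level at which two points lie in adjacent pieces to estimate
their distance. General quasisymmetry criteria based on decompositions
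can be found in \cite[Section~2]{BM} and \cite{BF,BHM}; the special case
we need takes a few lines. Sections~\ref{s:inv} and~\ref{s:csst} are
condensed versions of \cite[Sections~4 and~5]{BM}. We do not assume any
result of \cite{BM}. We quote only elementary facts about trees and about
the set $\cT$ from \cite{BT}, and standard facts about quasisymmetries
from \cite{He}.

\subsection*{Organization of this paper}
Section~\ref{s:top} contains two topological lemmas.
Sections~\ref{s:inv} and~\ref{s:csst} give the necessity of the
conditions in Theorem~\ref{thm:main}. The cutting rule is introduced in
Section~\ref{s:cut}, and both theorems are proved in
Section~\ref{s:proof}. Section~\ref{s:remarks} comments on the
hypotheses and on higher valence.

\subsection*{Notation}
Distances in all spaces are written $|x-y|$, and
$(x,y]=[x,y]\setminus\{x\}$. Closures and boundaries are taken in the
tree under consideration. A \emph{word} is a finite string, possibly
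empty, of the letters $1,2,3$. We write $\ell(w)$ for the length of $w$
and $wu$ for concatenation. The notation $a\asymp b$ means that
$a/C\le b\le Ca$ with $C$ depending only on $K$.

\section{Two facts about trees}\label{s:top}

Let $T$ be a tree and $p\in T$. By \cite[Lemma~3.2]{BT}, each component
$W$ of $T\setminus\{p\}$ is open with $\overline W=W\cup\{p\}$, and
points $x,y\ne p$ lie in different components if and only if
$p\in[x,y]$. Consequently a subset of $T$ is connected if and only if it
contains the arc between any two of its points. In particular,
intersections of connected sets are connected.

A \emph{region} is a non-empty connected open subset of $T$.

\begin{lemma}\label{lem:region}
Let $U$ be a region in a tree $T$.
\begin{enumerate}
\item If $p\in U$ and $W$ is a component of $T\setminus\{p\}$, then
$U\cap W$ is a region with boundary $\{p\}\cup(W\cap\partial U)$.
\item If $\partial U=\{p\}$, then $\overline U$ is a branch of $p$.
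\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $U\cap W$ is open and connected. Since $U$ is a neighborhood
of $p\in\partial W$, it is non-empty and has $p$ as a boundary point. Its
other boundary points lie in the open set $W$, where $U\cap W$ and $U$
coincide and so have the same boundary.

(ii) The connected set $U$ is both open and closed in $T\setminus\{p\}$,
and so it is a component of this set.
\end{proof}

\begin{lemma}\label{lem:center}
Let $x,y,z$ be branch points of a trivalent tree. Then there is a branch
point $c\in[x,y]\cap[y,z]\cap[z,x]$ with
\[
 H(c)\ge\min\{H(x),H(y),H(z)\}.
\]
\end{lemma}

\begin{proof}
Going from $z$ to $x$, let $c$ be the first point that lies on $[x,y]$.
Then $[z,c]\cup[c,y]=[z,y]$, so $c$ lies on all three arcs. If
$c\in\{x,y,z\}$, we are done. Otherwise $x,y,z$ lie in three different
components of the complement of $c$. The component containing $x$
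contains the branches of $x$ that miss $c$, so its diameter is at least
$H(x)$. The same holds for $y$ and $z$.
\end{proof}

\section{Invariance under quasisymmetries}\label{s:inv}

\begin{proposition}\label{prop:inv}
Let $F\colon T\to T'$ be an $\eta$-quasisymmetry onto a metric space
$T'$. If $T$ is a uniformly branching trivalent quasiconformal tree, then
so is $T'$.
\end{proposition}

\begin{proof}
As $F$ is a homeomorphism, $T'$ is a trivalent tree, and $F$ matches
arcs, branch points, and branches. A quasisymmetric image of a doubling
space is doubling \cite[Theorem~10.18]{He}.

Let $K'=\max\{1,2\eta(2K^2)\}$. If $A,B\subset T$ are compact sets with a
common point $x$, then
\begin{equation}\label{eq:AB}
 \diam A\le K^2\diam B\quad\Longrightarrow\quad
 \diam F(A)\le K'\diam F(B).
\end{equation}
Indeed, choose $z\in B$ with $|x-z|\ge\frac12\diam B$. Each $y\in A$
satisfies $|x-y|\le2K^2|x-z|$, and so
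$|F(x)-F(y)|\le\eta(2K^2)\diam F(B)$.

We apply \eqref{eq:AB} three times. The choice $A=[x,y]$, $B=\{x,y\}$
gives \eqref{eq:bt} for $T'$.

Next, let $p\ne q$ be branch points with $H_T(p)\le H_T(q)$. Take for $A$
a branch of $p$ of least diameter, and $B=\{p,q\}$. Then
\[
 H_{T'}(F(p))\le\diam F(A)\le K'|F(p)-F(q)|,
\]
which gives \eqref{eq:sep} for $T'$.

Finally, let $x\ne y$, and let $p\in A=[x,y]$ be as in \eqref{eq:dense}.
Every branch $B$ of $p$ satisfies $\diam A\le K^2H_T(p)\le K^2\diam B$.
Hence $|F(x)-F(y)|\le K'H_{T'}(F(p))$, which is \eqref{eq:dense} for
$T'$.
\end{proof}

\section{The model tree}\label{s:csst}

For a word $w=w_1\dots w_n$ let $g_w=g_{w_1}\circ\dots\circ g_{w_n}$ and
$\cT_w=g_w(\cT)\subset\cT$. The map $g_w$ is a similarity with ratio
$2^{-\ell(w)}$. We use the following facts from \cite{BT}.
\begin{enumerate}[label=\upshape(\alph*)]
\item The set $\cT$ is a trivalent tree, and the length of each arc in
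$\cT$ is at most a fixed multiple of the distance of its endpoints
(Propositions 1.4--1.6). Moreover, $\diam\cT=2$ (formula (4.15)).
\item The branches of $0$ are $\cT_1,\cT_2,\cT_3$, and the branch points
of $\cT$ are the points $g_w(0)$ (Lemmas 4.5 and 4.7).
\end{enumerate}

\begin{proposition}\label{prop:csst}
The CSST is a uniformly branching trivalent quasiconformal tree.
\end{proposition}

\begin{proof}
By (a), $\cT$ is a trivalent tree of bounded turning, and subsets of $\C$
are doubling. It remains to prove \eqref{eq:sep} and \eqref{eq:dense}.

The fixed points $-1$ of $g_1$ and $1$ of $g_2$ lie in $\cT_1$ and
$\cT_2$, respectively, and $g_1(1)=g_2(-1)=g_3(-1)=0$. Let
$O=\cT\setminus\{-1,1\}$ and $O_w=g_w(O)$. By (b), the sets
\[
 O_1=\cT_1\setminus\{-1,0\},\quad O_2=\cT_2\setminus\{0,1\},\quad
 O_3=\cT_3\setminus\{0,i\}
\]
are pairwise disjoint open subsets of $O\setminus\{0\}$. By induction,
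each $g_w$ restricts to an open map $O\to O$, the sets $O_w$ with $w$ of
a given length are pairwise disjoint, and
$O_{wk}\subset O_w\setminus\{g_w(0)\}$ for $k=1,2,3$. Since
$g_v(0)\in O_v$, it follows that
\begin{equation}\label{eq:outside}
 g_v(0)\notin O_w\quad\text{if } v\ne w\text{ and }\ell(v)\le\ell(w).
\end{equation}

\emph{Heights.} Let $p=g_w(0)$. Since $g_w$ maps arcs in $\cT$ to arcs in
$\cT$, the sets $\cT_{w1},\cT_{w2},\cT_{w3}$ lie in different branches of
$p$. Each of them has diameter $2^{-\ell(w)}$. As $\cT_3\setminus\{0\}$
is an open subset of $O$, its image under $g_w$ is a region with boundary
$\{p\}$. So $\cT_{w3}$ is a branch of $p$ by Lemma~\ref{lem:region}~(ii),
and $H(p)=2^{-\ell(w)}$.

\emph{Separation.} Let $p=g_w(0)$ and $q=g_v(0)$ be distinct, with
$\ell(v)\le\ell(w)$. By \eqref{eq:outside}, the arc $[p,q]$ meets
$\partial O_w\subset\{g_w(-1),g_w(1)\}$. Hence
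$\diam[p,q]\ge2^{-\ell(w)}=H(p)$, and bounded turning gives
\eqref{eq:sep}.

\emph{Density.} For $x\ne y$ choose a longest word $w$ with
$x,y\in\cT_w$. No branch of $0$ contains both $g_w^{-1}(x)$ and
$g_w^{-1}(y)$, so $g_w(0)\in[x,y]$. Moreover,
$|x-y|\le\diam\cT_w=2H(g_w(0))$. This is \eqref{eq:dense}.
\end{proof}

\section{Ternary subdivisions}\label{s:cut}

Throughout this section $T$ is a uniformly branching trivalent
quasiconformal tree with constants $K$ and $D$. We set $\delta=1/(2K^2)$
and, for $n\in\Z$,
\[
 V_n=\{p\in T: p\text{ is a branch point with }H(p)\ge\delta^n\}.
\]
These sets increase with $n$, and $V_n=\emptyset$ when
$\delta^n>\diam T$. By \eqref{eq:sep},
\begin{equation}\label{eq:Vsep}
 |p-q|\ge\delta^n/K\quad\text{for distinct }p,q\in V_n .
\end{equation}
In particular, $V_n$ is finite.

A region $U$ contains a non-degenerate arc, and hence a branch point. So
we can define its \emph{rank} as
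\[
 r(U)=\min\{n\in\Z: U\cap V_n\neq\emptyset\}.
\]
For distinct $x,y\in U$, the point $p$ in \eqref{eq:dense} lies in $U$,
and hence not in $V_{r(U)-1}$. Therefore
\begin{equation}\label{eq:diam}
 \diam U\le K\delta^{r(U)-1}.
\end{equation}

\subsection*{The cutting rule}

\begin{definition}
A \emph{tile} is a region $U$ with at most two boundary points, all of
which belong to $V_{r(U)}$, together with an ordering of these points.
The first boundary point is the \emph{root} of $U$.
\end{definition}

Note that tiles are open sets. The tree $T$ is a tile, and it is the only
one without a root.

\begin{lemma}\label{lem:cut}
Let $U$ be a tile of rank $n$. Then there is a point $p\in U\cap V_n$
such that $U\setminus\{p\}$ is the disjoint union of three tiles
$U_1,U_2,U_3$ with the following ordered boundaries:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 \partial U&\partial U_1&\partial U_2&\partial U_3\\ \hline
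 \emptyset&(p)&(p)&(p)\\
 (a)&(a,p)&(p)&(p)\\
 (a,b)&(a,p)&(b,p)&(p)
\end{array}
\end{equation}
Each $U_i$ has rank $n$ or $n+1$. If $U\ne T$, then $U_1$ has rank $n+1$.
\end{lemma}

\begin{proof}
Choose $q\in U\cap V_n$. If $U=T$, let $p=q$. Otherwise let $a$ be the
root of $U$. Since $U\cup\{a\}$ is connected, we have $(a,q]\subset U$.
Let $p$ be the first point of the finite set $V_n\cap(a,q]$ on the way
from $a$ to $q$. In either case, let $W_1,W_2,W_3$ be the components of
$T\setminus\{p\}$, labeled so that $a\in W_1$ if $U\ne T$.

\smallskip
\emph{Claim.} If $U\ne T$, then $W_1\cap\overline U\cap V_n=\{a\}$.
\smallskip

Indeed, $a\in V_n$ because $U$ is a tile. Let $z\in\overline U\cap V_n$
with $z\ne a$. Lemma~\ref{lem:center} gives a point $c\in V_n$ on
$[a,p]\cap[p,z]\cap[z,a]$. The connected set $U\cup\{z\}$ contains
$[p,z]$ but not $a$, so $c\ne a$. By the choice of $p$, this forces
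$c=p$. Thus $p\in[z,a]$, and so $z\notin W_1$. This proves the Claim.

\smallskip
In particular, a second boundary point $b$ of $U$ does not lie in $W_1$,
and we may assume that it lies in $W_2$. By Lemma~\ref{lem:region}~(i),
the sets $U_i=U\cap W_i$ are regions with the boundary points listed in
\eqref{eq:table}, and we order these points as shown there. We have
$\partial U_i\subset V_n$ and $r(U_i)\ge n$, so each $U_i$ is a tile. If
$U\ne T$, then $r(U_1)>n$ by the Claim.

It remains to show that $r(U_i)\le n+1$. We have
$\diam U_i\ge\delta^n/K$: this follows from \eqref{eq:Vsep} if $U_i$ has
two boundary points, and otherwise from $H(p)\ge\delta^n$, because then
$\overline{U_i}$ is a branch of $p$ by Lemma~\ref{lem:region}~(ii). If
$r(U_i)\ge n+2$, then \eqref{eq:diam} would give
$\diam U_i\le K\delta^{n+1}=\delta^n/(2K)$, a contradiction.
\end{proof}

\subsection*{Iterating the rule}
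Let $U_\emptyset=T$. Once the tile $U_w$ is defined for a word $w$,
Lemma~\ref{lem:cut} provides a cut point $p_w\in U_w$ and three tiles
$U_{w1},U_{w2},U_{w3}$, the \emph{children} of $U_w$. We write
\[
 r(w)=r(U_w)\qquad\text{and}\qquad X_w=\overline{U_w}.
\]
Then $X_w=X_{w1}\cup X_{w2}\cup X_{w3}$. By induction on $k$, the tiles
$U_w$ with $\ell(w)=k$ are pairwise disjoint and contain none of the
points $p_u$ with $\ell(u)<k$. Hence different words have different cut
points.

\begin{proposition}\label{prop:tiles}
The following statements hold.
\begin{enumerate}
\item For words $v,w$ of equal length, whether $X_v$ meets $X_w$ depends
only on $v$ and $w$, and not on $T$ or on the choices made.
\item If $\ell(v)=\ell(w)$ and $X_v$ meets $X_w$, then
$|r(v)-r(w)|\le2$.
\item There is $N\in\N$, depending only on $K$ and $D$, such that for all
words $w$ and $u$,
\[
 \ell(u)/N-1\le r(wu)-r(w)\le\ell(u).
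\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (ii) we may assume that $v\ne w$. Then $U_v$ and $U_w$ are
disjoint open sets, and so $X_v\cap X_w=\partial U_v\cap\partial U_w$.

(i) The ordered boundary of $U_w$ consists of cut points $p_u$, and
\eqref{eq:table} determines their indices $u$ recursively from $w$ alone.
Two boundaries meet if and only if they have an index in common.

(ii) By \eqref{eq:table}, each boundary point of a tile is passed on to
exactly one child and is the root of that child. A root is always passed
on to the first child. So if $p_u\in\partial U_w$, then
\[
 w=ui\qquad\text{or}\qquad w=uij1\dots1,
\]
where $i,j$ are letters and the final string $1\dots1$ may be empty. By
Lemma~\ref{lem:cut}, each of $i,j$ raises the rank by $0$ or $1$, and
each letter of the final string raises it by exactly $1$. Therefore
\[
 \ell(w)-\ell(u)-2\le r(w)-r(u)\le\ell(w)-\ell(u).
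\]
Now choose $p_u\in\partial U_v\cap\partial U_w$ and apply this to both
$v$ and $w$.

(iii) Each letter raises the rank by $0$ or $1$, which gives the upper
bound. By \eqref{eq:Vsep} and the doubling property, there is
$N=N(K,D)\in\N$ such that, for every $n$, a set of diameter at most
$K\delta^{n-1}$ contains at most $N$ points of $V_n$. Suppose that
$r(wu)=r(w)=n$. As $u'$ runs through the initial words of $u$, the cut
points $p_{wu'}$ are $\ell(u)+1$ distinct points of $U_w\cap V_n$. So
$\ell(u)<N$ by \eqref{eq:diam}. In other words, any $N$ consecutive
letters raise the rank by at least $1$. The lower bound follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}
\label{s:proof}

We keep the notation of Section~\ref{s:cut}. For an infinite sequence
$\alpha\in\{1,2,3\}^{\N}$, let $\alpha_k$ denote the word formed by its
first $k$ letters. The compact sets $X_{\alpha_k}$ are nested, and their
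diameters tend to $0$ by \eqref{eq:diam} and
Proposition~\ref{prop:tiles}~(iii). So they have exactly one common point
$\pi(\alpha)$. The map $\pi\colon\{1,2,3\}^{\N}\to T$ is surjective,
since each $X_w$ is the union of $X_{w1},X_{w2},X_{w3}$. For two
sequences $\alpha,\beta$ let
\[
 m(\alpha,\beta)=\sup\{k\ge0: X_{\alpha_k}\cap X_{\beta_k}\ne\emptyset\}.
\]
By Proposition~\ref{prop:tiles}~(i), the function $m$ does not depend on
$T$.

\begin{lemma}\label{lem:dist}
Let $m=m(\alpha,\beta)$. If $m=\infty$, then $\pi(\alpha)=\pi(\beta)$.
Otherwise
\[
 |\pi(\alpha)-\pi(\beta)|\asymp\delta^{r(\alpha_m)}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because the diameters of $X_{\alpha_k}$ and
$X_{\beta_k}$ tend to $0$. Suppose that $m<\infty$, and let
$x=\pi(\alpha)$, $y=\pi(\beta)$, and $n=r(\alpha_m)$. Since
$X_{\alpha_m}$ meets $X_{\beta_m}$, we have $|r(\beta_m)-n|\le2$ by
Proposition~\ref{prop:tiles}~(ii). So \eqref{eq:diam} gives
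\[
 |x-y|\le\diam X_{\alpha_m}+\diam X_{\beta_m}\le2K\delta^{n-3}.
\]
The tiles $U_{\alpha_{m+1}}$ and $U_{\beta_{m+1}}$ have rank at most
$n+3$, so their boundaries lie in $V_{n+3}$. Their closures are disjoint
and contain $x$ and $y$, respectively. Hence $[x,y]$ meets both
boundaries, and so contains two distinct points of $V_{n+3}$. By
\eqref{eq:bt} and \eqref{eq:Vsep},
\[
 K|x-y|\ge\diam[x,y]\ge\delta^{n+3}/K. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Carry out the construction in both trees, and mark the objects belonging
to $T'$ with a prime. The numbers $\delta$ and $N$ and the function $m$
are the same for $T$ and $T'$. By Lemma~\ref{lem:dist},
\[
 \pi(\alpha)=\pi(\beta)\iff m(\alpha,\beta)=\infty
 \iff\pi'(\alpha)=\pi'(\beta).
\]
So $F(\pi(\alpha))=\pi'(\alpha)$ defines a bijection $F\colon T\to T'$.

Let $x=\pi(\alpha)$, $y=\pi(\beta)$, $z=\pi(\gamma)$ with $y,z\ne x$. Set
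$j=m(\alpha,\beta)$, $k=m(\alpha,\gamma)$, and
\[
 s=r(\alpha_j)-r(\alpha_k),\qquad s'=r'(\alpha_j)-r'(\alpha_k).
\]
Lemma~\ref{lem:dist} shows that
\[
 t:=\frac{|x-y|}{|x-z|}\asymp\delta^{s}\qquad\text{and}\qquad
 t':=\frac{|F(x)-F(y)|}{|F(x)-F(z)|}\asymp\delta^{s'}.
\]
We compare $s$ and $s'$ by using Proposition~\ref{prop:tiles}~(iii) in
both trees. If $j\ge k$, then $s'\ge(j-k)/N-1\ge s/N-1$. If $j<k$, then
$-s'\le k-j\le N(1-s)$, that is, $s'\ge Ns-N$. In both cases
\[
 \delta^{s'}\le\delta^{-N}\max\{\delta^{s/N},\delta^{Ns}\},
\]
and so $t'\le C\max\{t^{1/N},t^N\}$ with $C=C(K,D)$.

Fixing $x$ and $z$ and letting $y\to x$, we see that $F$ is continuous.
Since $T$ is compact, $F$ is a homeomorphism, and the last inequality
says that it is a quasisymmetry with the stated function $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:csst} and~\ref{prop:inv}, every quasisymmetric
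image of $\cT$ is a uniformly branching trivalent quasiconformal tree.
Conversely, let $T$ be such a tree. By Proposition~\ref{prop:csst} we can
choose constants $K$ and $D$ that work for both $T$ and $\cT$, and then
Theorem~\ref{thm:two} gives a quasisymmetry of $T$ onto $\cT$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

In the proof of Theorem~\ref{thm:two}, separation and density of branch
points make the cutting rule work. The other two hypotheses are each used
once. Doubling limits the number of consecutive cuts at one rank
(Proposition~\ref{prop:tiles}~(iii)), and bounded turning gives the lower
bound in Lemma~\ref{lem:dist}.

The proof also covers the \emph{uniformly $\nu$-branching} quasiconformal
trees of \cite{CIV}, where $\nu\ge3$ is an integer. In such a tree every
branch point $p$ has exactly $\nu$ branches, and $H(p)$ is the third
largest of their diameters. Conditions \eqref{eq:sep} and
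\eqref{eq:dense} hold, and in addition each branch of $p$ has diameter at
least $H(p)/K$. Lemma~\ref{lem:center} remains true with the same proof,
because at most one branch of $x$ contains $c$. In Lemma~\ref{lem:cut}
there are $\nu$ children, and those with labels $3,\dots,\nu$ have
boundary $(p)$. The estimate $\diam U_i\ge\delta^n/K$ holds by the
additional condition. With $\nu$ letters in place of three, nothing else
changes in Sections~\ref{s:cut} and~\ref{s:proof}. So any two uniformly
$\nu$-branching quasiconformal trees are quasisymmetrically equivalent.
This recovers the uniqueness statement contained in
\cite[Theorem~1.9]{CIV}.

\end{document}
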